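\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ou}{\overline u}
\newcommand{\Tm}{T_{\min}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1.}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf The minimal time for the global controllability of scalar conservation laws with boundary and source controls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
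We determine the minimal time for the global exact controllability of a scalar conservation law on an interval, controlled from both end points and by a source that depends only on time. The flux is an arbitrary $C^2$ function. The time is given by a min-max formula, and it is the same for classical solutions and for entropy solutions with $C^1$ targets. In particular, we obtain a necessary and sufficient condition on the flux for global controllability in arbitrarily small time. We also characterize the fluxes for which entropy solutions are globally null controllable in arbitrarily small time. The upper bound relies on relaxed controls and convex duality, the lower bound on a backward uniqueness property that requires no convexity.

\medskip\noindent
{\bf Key words.} conservation laws, source control, minimal control time, relaxed controls, backward uniqueness

\smallskip\noindent
{\bf AMS Mathematics Subject Classification.} 35L65, 35Q93, 93B05, 93C20.
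\end{abstract}

\section{Introduction and main results}

Let $I\subseteq\R$ be an open interval of length $|I|\in(0,\infty]$, and let $f\in C^2(I)$. We study the balance law
\begin{equation}\label{law}
\partial_t u+\partial_x f(u)=h(t),\qquad t\in[0,T],\quad x\in[a,b],
\end{equation}
on an interval of length $L\doteq b-a$. The controls are the source $h$ and the boundary data at both end points. As usual the boundary data are left implicit. Thus we say that $\ou$ can be \emph{steered} to $\psi$ in time $T$ if, for some $h$, equation \eqref{law} has a solution with
\[
u(0,\cdot)=\ou,\qquad u(T,\cdot)=\psi .
\]

For $h=0$ and a strictly convex flux, the attainable profiles were described by Ancona and Marson~\cite{AM} and by Horsin~\cite{Ho}. Results for nonconvex fluxes can be found in \cite{ADM,DP,Le}. Boundary controls alone cannot reach general states on which the characteristic speed vanishes. Chapouly~\cite{Ch} showed that the source $h(t)$ removes this obstruction for the Burgers equation: any two $C^1$ states can be joined in any time. Perrollaz~\cite{Pe} gave sufficient conditions for reachability in small time by entropy solutions with a strictly convex flux. Viscous versions of the problem were treated by Marbach~\cite{Ma} and Robin~\cite{Ro}.

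The work closest to ours, and to our knowledge the most general one on \eqref{law}, is that of Ancona and Nguyen~\cite{AN}. In \cite[Theorem 1.4]{AN} they prove the global controllability of $C^1$ states in arbitrarily small time when $I$ is unbounded above and
\begin{equation}\label{ANglobal}
|f'(u)|\to\infty,\qquad \frac{|f'(u)|}{\sup_{z\in I,\,z<u}|f''(z)|}\to\infty\qquad\text{as }u\to+\infty,
\end{equation}
or under the symmetric condition at $-\infty$. When $f'$ and $f''$ are bounded, \cite[Theorem 1.2]{AN} joins $C^1$ states with values inside intervals $I'_1$, $I'_2$, provided that
\begin{equation}\label{ANlocal}
\|\ou'\|_\infty<\frac{[|f|]_{I_1'}}{L\|f''\|_\infty},\qquad
\|\psi'\|_\infty<\frac{[|f|]_{I_2'}}{L\|f''\|_\infty},\qquad
T>\frac{L}{[|f|]_{I_1'}}+\frac{L}{[|f|]_{I_2'}},
\end{equation}
where $[|f|]_J\doteq\sup_{J+k\subseteq I}\inf_{z\in J}|f(z+k)-f(z)|/|k|$. These conditions are only sufficient. Here we decide for which fluxes global controllability holds, and we compute the minimal time. No assumption is made besides $f\in C^2(I)$.

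\begin{definition}
A \emph{state} is a measurable function $w$ on $[a,b]$ with values in a compact subset of $I$. We set $\osc w\doteq\operatorname{ess\,sup}w-\operatorname{ess\,inf}w$. Given $h\in L^1(0,T)$, an \emph{entropy solution} of \eqref{law} is a function $u\in C^0([0,T];L^1(a,b))$, with values in a compact subset of $I$, such that
\[
\partial_t|u-k|+\partial_x\big[\sgn(u-k)(f(u)-f(k))\big]\le \sgn(u-k)\,h\qquad\forall\,k\in I
\]
in the sense of distributions on $(0,T)\times(a,b)$. A \emph{classical solution} is a solution in $C^1([0,T]\times[a,b];I)$.
\end{definition}

For $0<d<|I|$ we introduce a set of shifts and a set of kernels,
\[
I_d\doteq\{k\in\R:\ [k,k+d]\subset I\},\qquad
\mathcal K_d\doteq\Big\{\varphi\in C_c^\infty((0,d)):\ \int\varphi=1\Big\}.
\]
The kernels are allowed to change sign. For $\varphi\in\mathcal K_d$ and $k\in I_d$ let
$f'_\varphi(k)\doteq\int f'(k+z)\varphi(z)\,dz$. For $0<\ell\le|I|$ define
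\begin{equation}\label{Lambda}
\Lambda^\pm(\ell)\doteq\inf_{0<d<\ell}\ \inf_{\varphi\in\mathcal K_d}\ \sup_{k\in I_d}\ \big(\pm f'_\varphi(k)\big),\qquad
\Lambda(\ell)\doteq\max\{\Lambda^+(\ell),\Lambda^-(\ell),0\},
\end{equation}
and
\[
\Tm(\ell)\doteq\frac{b-a}{\Lambda(\ell)}\in[0,\infty].
\]
Our first two theorems show that $\Tm(\ell)$ is the minimal control time for the states of oscillation less than $\ell$. The choice $\ell=|I|$ puts no restriction on the oscillation.

\begin{theorem}\label{th:yes}
Let $0<\ell\le|I|$ and $T>\Tm(\ell)$. Let $\ou,\psi$ be states with $\osc\ou<\ell$ and $\osc\psi<\ell$. Then $\ou$ can be steered to $\psi$ in time $T$, with $h\in C_c^\infty((0,T))$,
\begin{itemize}
\item[(i)] by a classical solution, if $\ou,\psi\in C^1([a,b])$;
\item[(ii)] by an entropy solution, if $\psi$ is Lipschitz continuous;
\item[(iii)] by an entropy solution, if there are $\sigma\in\{1,-1\}$ and $M_0>0$ such that $\sigma f$ is convex and $\sigma(\psi(y)-\psi(x))\le M_0(y-x)$ for all $x<y$.
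\end{itemize}
\end{theorem}

\begin{theorem}\label{th:no}
Let $0<\ell\le|I|$ and $0<T<\Tm(\ell)$. Then there is a state $\psi\in C^1([a,b])$ with $\osc\psi<\ell$ such that, for every $h\in L^1(0,T)$, no entropy solution of \eqref{law} with constant initial datum satisfies $u(T,\cdot)=\psi$.
\end{theorem}

The entropy solutions in Theorem~\ref{th:no} may have arbitrarily large amplitude and infinite total variation. Since classical solutions are entropy solutions, we obtain the following criterion.

\begin{corollary}\label{cor}
The following are equivalent.
\begin{itemize}
\item[(a)] For every $T>0$, every $C^1$ state can be steered to every $C^1$ state by a classical solution.
\item[(b)] For every $T>0$, every state can be steered to every $C^1$ state by an entropy solution.
\item[(c)] The functions $f'_\varphi:I_d\to\R$, with $0<d<|I|$ and $\varphi\in\mathcal K_d$, are either all unbounded above or all unbounded below.
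\end{itemize}
\end{corollary}

The formula \eqref{Lambda} can be evaluated for large classes of fluxes. When $I=\R$, let
\[
\kappa\doteq\inf\Big\{c\ge0:\ \sup_{u,w\in\R}\big(|f(u)-f(w)|-c|u-w|\big)<\infty\Big\}\in[0,\infty]
\]
be the Lipschitz constant of $f$ at large scales. We say that $f'$ \emph{doubles at} $\pm\infty$ if $|f'(u)|\to\infty$ as $u\to\pm\infty$ and, for some $r>0$, one has $|f'(u\pm r)|\ge2|f'(u)|$ whenever $\pm u$ is large enough.

\begin{theorem}\label{th:explicit}
\begin{itemize}
\item[(i)] Let $I$ be unbounded above, let $f$ be monotone near $+\infty$, and assume
\begin{equation}\label{subexp}
\lim_{u\to+\infty}\frac{|f(u)|}{u}=\infty,\qquad \liminf_{u\to+\infty}\frac{\log|f(u)|}{u}=0 .
\end{equation}
Then $\Tm(\infty)=0$. The symmetric statement holds at $-\infty$.
\item[(ii)] If $I=\R$ and $\kappa<\infty$ (for instance, if $f'$ is bounded), then $\Tm(\infty)=L/\kappa$.
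\item[(iii)] If $I=\R$ and $f$ is convex, then $\Tm(\infty)=L/\max\{s_+,s_-\}$. Here $s_\pm=0$ if $f'$ doubles at $\pm\infty$, and $s_\pm=|f'(\pm\infty)|\in[0,\infty]$ otherwise.
\end{itemize}
\end{theorem}

\begin{remark}
Condition \eqref{ANglobal} gives $f''/f'\to0$, so it implies the hypotheses of (i). These do not involve $f''$ and cover, for example, $f(u)=u^2+\sin(u^2)$. The growth restriction in \eqref{subexp} is sharp: by (iii), $\Tm(\infty)=\infty$ for $f(u)=e^{\alpha u}$, however small $\alpha>0$ is. For $f(u)=\sqrt{1+u^2}$ the minimal time is $L$, with no restriction on the slopes, whereas \eqref{ANlocal} requires small slopes and $T>2L$. In Theorem~\ref{th:yes}(ii)--(iii) the initial datum is only bounded, whereas the BV results of \cite{AN} assume a convex or concave flux and a one-sided Lipschitz bound on $\ou$.
\end{remark}

For $T<\Tm(\ell)$ some further restriction on the data is unavoidable. Our construction then gives a semi-global result. For a compact interval $J\subset I$, set $I_J\doteq\{k: J+k\subset I\}$. An \emph{averaged speed} on $J$ is a function
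\[
G(z)=\int f'(z+k)\,dm(k),
\]
where $m$ is a probability measure with compact support in $I_J$. It is $C^1$ on a neighborhood of $J$.

\begin{theorem}\label{th:semi}
Let $\ou,\psi$ be $C^1$ states, and let $G_1,G_2$ be nowhere vanishing averaged speeds on $J_1=\mathrm{Im}(\ou)$ and $J_2=\mathrm{Im}(\psi)$. Set $T_i\doteq L/\min_{J_i}|G_i|$ and assume that
\[
T_1\,(G_1\circ\ou)'>-1,\qquad T_2\,(G_2\circ\psi)'<1\qquad\text{on }[a,b].
\]
Then $\ou$ can be steered to $\psi$ by a classical solution in every time $T>T_1+T_2$.
\end{theorem}

If $m$ is uniform on the segment between $0$ and $k$, then $G(z)=(f(z+k)-f(z))/k$ and $|G'|\le\|f''\|_\infty$. This special choice already yields controllability under \eqref{ANlocal}. Other choices can do better, see Section~\ref{sec:ex}.

Classical solutions are reversible under
\begin{equation}\label{reverse}
u(t,x)\mapsto u(T-t,a+b-x),\qquad h(t)\mapsto-h(T-t).
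\end{equation}
Hence $\Tm(\ell)$ is also the minimal time for steering all $C^1$ states of oscillation less than $\ell$ to a constant by classical solutions. For this last task entropy solutions can be much faster.

\begin{theorem}\label{th:null}
Let $I=\R$. Let $T_0\in[0,\infty]$ be the infimum of the times in which every $\ou\in L^\infty(a,b)$ can be steered to $0$ by an entropy solution. Then
\[
\frac{L}{4\kappa}\le T_0\le\frac{L}{\kappa}.
\]
In particular $T_0=0$ if and only if $\kappa=\infty$, and $T_0<\infty$ if and only if $\kappa>0$.
\end{theorem}

\begin{remark}
We do not compute $T_0$ exactly when $0<\kappa<\infty$, and, unlike \cite{AN}, we give no bound on the total variation of $h$. We also make no claim at the critical time $T=\Tm(\ell)$, where the two notions of solution can differ. For $f(u)=u$ and $T=L$, entropy solutions join any two states, while classical ones require $\psi'(b)=\ou'(a)$.
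\end{remark}

As in \cite{Ch,Pe,AN}, the controls built in Section~\ref{sec:C1} follow Coron's return method~\cite{Co}: the source carries the solution to a region where it is transported out of the domain. In addition we let the source oscillate rapidly, as in the theory of relaxed controls~\cite{Wa}. This replaces $f'$ by any averaged speed, and the Hahn--Banach theorem produces an averaged speed that is almost constant. Entropy solutions are constructed in Section~\ref{sec:entropy}. Theorem~\ref{th:no} is proved in Section~\ref{sec:no}. The difficulty there is that, for a nonconvex flux, shocks can emit characteristics and can disappear before the final time. We rule this out by a backward uniqueness result, applied to a target whose derivative is rougher than $f''$. Section~\ref{sec:appl} contains the proof of Theorem~\ref{th:explicit} and some examples.

\section{Global controllability of $C^1$ states}\label{sec:C1}

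\subsection{Reduction to an averaged speed}

If $H$ is a primitive of $h$, then $v\doteq u-H(t)$ solves
\begin{equation}\label{vlaw}
\partial_tv+\partial_xf(v+H(t))=0 .
\end{equation}
Classical solutions of \eqref{vlaw} are constant along characteristics. At time $t$, the characteristic carrying the value $z$ has been displaced by
\begin{equation}\label{F}
F(t,z)\doteq\int_0^tf'(z+H(s))\,ds .
\end{equation}
Conversely, let $v_0\in C^1(\R)$ have a compactly supported derivative. Then the formula
\begin{equation}\label{char}
v\big(t,\;y+F(t,v_0(y))-F(t_0,v_0(y))\big)=v_0(y),\qquad y\in\R,
\end{equation}
defines a $C^1$ solution with $v(t_0,\cdot)=v_0$, on any time interval containing $t_0$ on which the Jacobian
\begin{equation}\label{jac}
1+v_0'(y)\big[\partial_zF(t,v_0(y))-\partial_zF(t_0,v_0(y))\big]
\end{equation}
is positive for all $y$. We write $\|g\|_{C^1}\doteq\max\{\|g\|_\infty,\|g'\|_\infty\}$.

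\begin{lemma}\label{lem:chatter}
Let $G$ be an averaged speed on a nondegenerate compact interval $J$. Let $k_0,k_1\in I_J$ and $T,\delta>0$. Then there is $H\in C^\infty([0,T];I_J)$, equal to $k_0$ near $0$ and to $k_1$ near $T$, such that
\[
\|F(t,\cdot)-tG\|_{C^1(J)}\le\delta\qquad\forall\,t\in[0,T].
\]
\end{lemma}

\begin{proof}
The map $k\mapsto f'(k+\cdot)$ is continuous from $I_J$ to $C^1(J)$. So we may assume that $G=\sum_j\theta_jf'(c_j+\cdot)$ is a finite convex combination. Let $Q\subset I_J$ be a compact interval containing $k_0$, $k_1$ and all the $c_j$, and let $B\doteq\max_{k\in Q}\|f'(k+\cdot)\|_{C^1(J)}$.

Divide $[0,T]$ into $n$ equal intervals. In each of them let $H$ take the value $c_j$ for a time $\theta_jT/n$. Then $F(t,\cdot)-tG$ vanishes at the multiples of $T/n$, so its norm never exceeds $2BT/n$. Now modify $H$ on a set of measure at most $1/n$, to make it smooth and $Q$-valued with the prescribed values near $0$ and $T$. This changes $F(t,\cdot)$ by at most $2B/n$. It remains to take $n$ large.
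\end{proof}

\begin{lemma}\label{lem:dual}
Let $0<\lambda<\Lambda^+(\ell)$, $0<d<\ell$ and $0<\delta<1$. Then there are a constant $\mu\ge\lambda$ and an averaged speed $G$ on $[0,d]$ such that $\|G-\mu\|_{C^1([0,d])}\le\delta\mu$.
\end{lemma}

\begin{proof}
Let $\mathcal G\subset C^1([0,d])$ be the convex hull of $0$ and of the functions $f'(k+\cdot)$, $k\in I_d$. We claim that the constant $\lambda$ lies in the closure of $\mathcal G$.

If not, there is a continuous linear functional $\nu$ on $C^1([0,d])$ with $\nu(g)<\lambda\nu(1)$ for all $g\in\mathcal G$. Taking $g=0$ gives $\nu(1)>0$, so we may assume $\nu(1)=1$. Fix $d'\in(d,\ell)$ and a nonnegative $\rho\in\mathcal K_{d'-d}$. The function $\varphi(z)\doteq\nu(\rho(z-\cdot))$ belongs to $\mathcal K_{d'}$. For $k\in I_{d'}$ and $0<s<d'-d$ we have $k+s\in I_d$, and therefore
\[
f'_\varphi(k)=\int\rho(s)\,\nu\big(f'(k+s+\cdot)\big)\,ds\le\lambda .
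\]
This contradicts $\lambda<\Lambda^+(\ell)$ and proves the claim.

Hence $\|\theta G-\lambda\|_{C^1}\le\delta\lambda$ for some averaged speed $G$ and some $\theta\in[0,1]$. Since $\delta<1$ we have $\theta>0$, and we take $\mu=\lambda/\theta$.
\end{proof}

\subsection{Construction of the controls}

\begin{proof}[\bf Proof of Theorem~\ref{th:yes}(i)]
\step{1} The reflection $x\mapsto a+b-x$ changes $f$ into $-f$ and exchanges $\Lambda^+$ with $\Lambda^-$. So we may assume $\Lambda^+(\ell)>L/T$. Choose $\lambda<\Lambda^+(\ell)$ and $\eta>0$ with $\lambda T=L+4\eta$, and choose $d<\ell$ larger than $\osc\ou$ and $\osc\psi$. We can write
\[
\ou=k_0+v_0,\qquad\psi=k_1+v_1,\qquad k_0,k_1\in I_d,\qquad 0<v_0,v_1<d .
\]
Extend $v_0,v_1$ to functions in $C^1(\R;[0,d])$ that vanish outside $[a-\eta,b+\eta]$. Let $M>0$ be a bound for $|v_0'|$ and $|v_1'|$. Fix $\delta\in(0,1)$ with
\[
\delta\,(L+4\eta+2)<\min\{\eta,\,1/(2M)\}.
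\]
Take $\mu$ and $G$ from Lemma~\ref{lem:dual}, and then $H$ from Lemma~\ref{lem:chatter} with $J=[0,d]$. For $0\le s\le t\le T$ we get
\[
\|F(t,\cdot)-F(s,\cdot)-\mu(t-s)\|_{C^1([0,d])}\le\delta\big(\mu(t-s)+2\big).
\]
Set $\tau\doteq(L+4\eta)/\mu\le T$ and $\xi(t)\doteq F(t,0)$. Then
\begin{align}
|\partial_zF(t,z)-\partial_zF(s,z)|&\le 1/(2M)&&\text{if }0\le t-s\le\tau,\ z\in[0,d],\label{short}\\
\xi(t)-\xi(s)&>L+3\eta&&\text{if }t-s\ge\tau.\label{long}
\end{align}

\step{2} By \eqref{short}, formula \eqref{char} gives a $C^1$ solution $w_0$ of \eqref{vlaw} on $[0,\tau]\times\R$ with $w_0(0,\cdot)=v_0$. It also gives a $C^1$ solution $w_1$ on $[T-\tau,T]\times\R$ with $w_1(T,\cdot)=v_1$. Both take values in $[0,d]$, and
\begin{equation}\label{supp}
w_0=0\ \text{ if }x-\xi(t)\le a-\eta,\qquad
w_1=0\ \text{ if }x-\xi(t)\ge b+\eta-\xi(T).
\end{equation}
Restrict them to $x\in[a,b]$. By \eqref{long}, $w_0$ vanishes for $t$ near $\tau$, and $w_1$ vanishes for $t$ near $T-\tau$. Extended by zero, they are $C^1$ solutions on $[0,T]\times[a,b]$ that still satisfy \eqref{supp}.

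Again by \eqref{long}, we have $b+\eta-\xi(T)<a-2\eta$. Hence near each point one of $w_0,w_1$ vanishes identically, and moreover $w_1(0,\cdot)=w_0(T,\cdot)=0$ on $[a,b]$. So $v\doteq w_0+w_1$ is a solution of \eqref{vlaw} with values in $[0,d]$ that joins $v_0$ to $v_1$. The pair $u=v+H$, $h=H'$ has the required properties.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:semi}]
Let $\tau>T_1$ be so close to $T_1$ that $\tau(G_1\circ\ou)'>-1$. Extend $\ou$ to $\R$ by letting $\ou'$ go linearly to zero on $[a-\eta,a]$ and on $[b,b+\eta]$, and vanish beyond. For small $\eta$, $G_1$ is an averaged speed on a nondegenerate compact interval $J$ containing the new range, and
\[
\tau\,(G_1\circ\ou)'>-1,\qquad\tau\,|G_1\circ\ou|>L+\eta\qquad\text{on }\R .
\]
Apply Lemma~\ref{lem:chatter} on $[0,\tau]$ with $k_0=k_1=0$. For small $\delta$ the Jacobian \eqref{jac}, which equals $1+t(G_1\circ\ou)'+O(\delta)$, is positive on $[0,\tau]$. At time $\tau$, all characteristics issued from $[a-\eta,b+\eta]$ lie strictly on one side of $[a,b]$. Hence the solution is constant on $[a,b]$ for $t$ near $\tau$.

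Apply the same argument to $\psi(a+b-\cdot)$ and use \eqref{reverse}. This steers some constant to $\psi$ in any time slightly larger than $T_2$. In the remaining time we join the two constants by a solution independent of $x$.
\end{proof}

\section{Controllability of $L^\infty$ and BV states}\label{sec:entropy}

Each solution takes values in a compact interval $K\subset I$. When convenient, we replace $f$ by a function in $C^2_c(\R)$ that agrees with it near $K$. In terms of $v=u-H$, the entropy inequalities read
\begin{equation}\label{ventropy}
\partial_t|v-k|+\partial_x\big[\sgn(v-k)\big(f(v+H)-f(k+H)\big)\big]\le0\qquad\forall\,k\in\R .
\end{equation}
To see this, test the inequality for $|u-c|$ with $\phi(t,x)\rho_\delta(c-k-H(t))$, where $\rho_\delta$ is an even mollifier, and integrate in $c$. The terms containing $h$ cancel, and we let $\delta\to0$. The converse follows in the same way.

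We use the following facts from Kruzhkov's theory \cite{Kr,Da}. Let $S(t,x,u)$ be smooth and bounded together with its derivatives. Then $\partial_tu+\partial_xf(u)=S$ has a unique bounded entropy solution in $C^0([0,T];L^1_{loc}(\R))$ for each datum in $L^\infty(\R)$. Ordered data give ordered solutions. Perturbations of the data travel with speeds between the minimum and the maximum of $f'$ on an interval containing the values of the solutions.

\subsection{Exact controllability}

\begin{proof}[\bf Proof of Theorem~\ref{th:yes}(ii)--(iii)]
The hypotheses are invariant under the reflection $x\mapsto a+b-x$, which changes $\sigma$ into $-\sigma$. So we can choose $\lambda,\eta,d,k_i,v_i$ on $[a,b]$ as in the proof of (i).

Extend $v_0$ by zero. Pick $\widehat v_0\in C^1(\R;[0,d])$ equal to $d$ on $[a,b]$ and vanishing outside $[a-\eta,b+\eta]$. The function $v_1$ has bounded variation. Extend it by interpolating linearly to zero on $[a-\eta/2,a]$ and $[b,b+\eta/2]$, and mollify. We obtain functions $v_1^n\in C^1(\R;[0,d])$ that vanish outside $[a-\eta,b+\eta]$, have uniformly bounded variation, and converge to $v_1$ in $L^1$. Choose $M\ge\|\widehat v_0'\|_\infty$ such that, for all $n$, one has $|(v_1^n)'|\le M$ in case (ii) and $\sigma(v_1^n)'\le M$ in case (iii). With this $M$, define $H$ and $\tau$ as before.

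Let $w_0$ be the entropy solution of \eqref{vlaw} on $[0,\tau]\times\R$ with datum $v_0$, and let $\widehat w_0$ be the classical solution with datum $\widehat v_0$. Then $0\le w_0\le\widehat w_0\le d$, so $w_0$ satisfies \eqref{supp}.

For the terminal datum $v_1^n$, the Jacobian \eqref{jac} is at least $1/2$ on $[T-\tau,T]$. This follows from \eqref{short} and, in case (iii), from $\sigma(\partial_zF(T,z)-\partial_zF(t,z))\ge0$. The corresponding classical solutions $w_1^n$ take values in $[0,d]$ and satisfy \eqref{supp}. By \eqref{char}, $w_1^n(t,\cdot)$ has the same total variation as $v_1^n$. By the equation, the $w_1^n$ are then uniformly Lipschitz continuous in time with values in $L^1$. Helly's theorem gives a subsequence converging in $C^0([T-\tau,T];L^1)$ to an entropy solution $w_1$. It satisfies \eqref{supp} and $w_1(T,\cdot)=v_1$.

The entropy inequalities are local, so we conclude as in Step 2 of the proof of (i).
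\end{proof}

\subsection{Null controllability}

The next proof uses a stationary solution as a barrier. A similar device appears in the viscous problems studied in \cite{Ma,Ro}.

\begin{proof}[\bf Proof of Theorem~\ref{th:null}]
\step{1} We begin with the lower bound. Let $c>\kappa$ and $\eta>0$ satisfy $4cT+2\eta<L$, and let $C$ be such that $|f(u)-f(w)|\le c|u-w|+C$ for all $u,w$. Suppose that $\ou(x)=Rx$, with $R>0$, is steered to $0$ in time $T$. Take $H(0)=0$, so that $v(T,\cdot)$ is a constant $\gamma$.

The flux of the entropy $(v-k)^\pm$ is bounded in modulus by $c(v-k)^\pm+C$. Integrating over a trapezoid we get
\[
\int_{x_1+cT}^{x_2-cT}(\gamma-k)^\pm\,dx\le\int_{x_1}^{x_2}(Rx-k)^\pm\,dx+2CT .
\]
Use the sign $+$ with $[x_1,x_2]=[a,a+2cT+\eta]$ and $k=Rx_2$. Use the sign $-$ with $[x_1,x_2]=[b-2cT-\eta,b]$ and $k=Rx_1$. The sum of the two inequalities gives $\eta R(L-4cT-2\eta)\le4CT$, which is false for large $R$. Hence $T_0\ge L/(4\kappa)$.

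\step{2} If $\kappa<\infty$, the upper bound follows from Theorems~\ref{th:yes}(ii) and~\ref{th:explicit}(ii). So let $\kappa=\infty$, and fix $T>0$ and $\ou$. Since $f'$ is unbounded, there is a compact interval $J$, of length $2r>0$, on which $|f'|>5L/T$. Fix $d>\max\{r,\osc\ou\}$.

The oscillation of $f$ on intervals of length $r$ is unbounded, since otherwise $\kappa<\infty$. So there are $u_1<u_2\le u_1+r$ with
\[
\omega\doteq\frac{|f(u_2)-f(u_1)|}{2L}\ge\frac{5d}{T}.
\]
After a reflection in $x$ we may assume $f(u_2)>f(u_1)$. Take $\chi\in C_c^\infty(\R;[0,1])$ with $\chi=1$ on $[a,b]$ and $\int\chi=2L$. Define
\[
g(x)\doteq f(u_1)+\omega\int_{-\infty}^x\chi,\qquad
u^\sharp(x)\doteq\max\{w\in[u_1,u_2]:\ f(w)=g(x)\}.
\]
By the intermediate value theorem, $f>g(x)$ on $(u^\sharp(x),u_2]$. Hence $u^\sharp$ is nondecreasing. For $k\in\R$,
\[
\partial_x\big[\sgn(u^\sharp-k)(f(u^\sharp)-f(k))\big]
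=\sgn(u^\sharp-k)\,\omega\chi+(g-f(k))\,\partial_x\sgn(u^\sharp-k).
\]
If the nondecreasing function $\sgn(u^\sharp-k)$ jumps at $x_0$, then $u^\sharp(x)\le k\le u_2$ for $x<x_0$, and so $f(k)\ge g(x_0)$. The last term above is thus nonpositive. Therefore $u^\sharp$ is a stationary entropy solution for the source $\omega\chi(x)$.

\step{3} We steer $\ou$ to zero in five stages. In each of the first four, we extend the current state to $\R$ by a constant in its essential range, solve a Cauchy problem, and restrict to $[a,b]$.

First, a constant source brings the range into $[u_1-d,u_1]$ in time $T/5$.

Second, let $\zeta$ be smooth, with $\zeta(u)=0$ for $u\le u_1-r$ and $\zeta(u)=1$ for $u\ge u_1$. For a time $(d-r)/\omega\le T/5$ we use the source
\[
S(x,u)=\omega\big[1-(1-\chi(x))\zeta(u)\big].
\]
It equals the constant $\omega$ for $x\in[a,b]$, so it is an admissible control. If $t$ is counted from the start of this stage, both $u_1-d+\omega t$ and $u^\sharp(x)$ are entropy solutions for $S$. By comparison, the stage ends with the range in $[u_1-r,u_1+r]$.

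Third, a constant source brings the range into $J$ in time $T/5$. Fourth, we take $h=0$ for a time $T/5$. Since $|f'|>5L/T$ on $J$, the solution is then constant on $[a,b]$. Fifth, a constant source brings this constant to $0$ at time $T$.
\end{proof}

\section{Optimality of the control time}\label{sec:no}

\subsection{Backward uniqueness along a characteristic}

In this subsection $f\in C^2_c(\R)$, $H\in C^0([0,T])$, and $v\in C^0([0,T];L^1(a,b))$ is a bounded solution of \eqref{vlaw} satisfying \eqref{ventropy}. Let $U$ be a Lipschitz function on $[0,T]\times[a,b]$ with
\begin{equation}\label{potential}
\partial_xU=v,\qquad\partial_tU=-f(v+H)\qquad\text{a.e.}
\end{equation}
By continuity in time, $\partial_xU(t,\cdot)=v(t,\cdot)$ a.e.\ for every $t$. We write $v(t,x)\simeq z$ if $v(t,\cdot)$ agrees a.e.\ near $x$ with a continuous function whose value at $x$ is $z$. For a given point $(t,x)$ this holds for at most one $z$.

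For convex fluxes, statements like the next one follow from generalized characteristics~\cite{Da77} or from variational formulas, see \cite{BCJS,CP}. We use instead a planar argument of the kind familiar from zero-number estimates for parabolic equations.

\begin{proposition}\label{prop:back}
Assume that $v(T,\cdot)=v_1\in C^1([a,b])$, and set
\begin{equation}\label{X}
X(t,y)\doteq y-\int_t^Tf'(v_1(y)+H(s))\,ds .
\end{equation}
If $X(t,y_*)\in(a,b)$ and $\partial_yX(t,y_*)>0$ for all $t\in[t_1,T]$, then $v(t_1,X(t_1,y_*))\simeq v_1(y_*)$.
\end{proposition}

\begin{proof}
\step{1} We may assume $t_1<T$. Choose $\alpha<y_*<\beta$ such that $X\in(a,b)$ and $\partial_yX>0$ on $\mathcal R\doteq[t_1,T]\times[\alpha,\beta]$. Then $(t,y)\mapsto(t,X(t,y))$ is a $C^1$ diffeomorphism of $\mathcal R$ onto its image. On this image define $w(t,X(t,y))\doteq v_1(y)$ and
\[
W(t,X(t,y))\doteq U(T,y)-\int_t^T\big[v_1(y)f'(v_1(y)+H(s))-f(v_1(y)+H(s))\big]ds .
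\]
Differentiation in $y$ and in $t$ shows that $W$ is $C^1$, with $\partial_xW=w$ and $\partial_tW=-f(w+H)$. The function
$Z(t,y)\doteq(U-W)(t,X(t,y))$ is continuous on $\mathcal R$ and vanishes for $t=T$. It suffices to show that $Z(t_1,\cdot)=0$.

There is a constant $C>0$ such that, for every $\phi\in C^1(\mathcal R)$ and either sign,
\begin{equation}\label{visc}
\partial_t\phi\le C(\partial_y\phi)^2\quad\text{at each interior local maximum of }\pm Z-\phi .
\end{equation}
Indeed, write $\phi(t,y)=\widehat\phi(t,X(t,y))$. Lemma~\ref{lem:visc} in the Appendix, with the test function $W\pm\widehat\phi$, gives
\[
\partial_t\widehat\phi\pm\big[f(w\pm\partial_x\widehat\phi+H)-f(w+H)\big]\le0 .
\]
Hence $\partial_t\phi=\partial_t\widehat\phi+f'(w+H)\partial_x\widehat\phi\le\frac12\|f''\|_\infty(\partial_y\phi/\partial_yX)^2$, which proves \eqref{visc}.

\step{2} Let $\Gamma$ be the union of the three closed sides of $\mathcal R$ other than $\{t=T\}$. We view it as an arc of length $|\Gamma|$, oriented from $(T,\alpha)$ to $(T,\beta)$. For $q\in(\alpha,\beta)$ and $\eps>0$ set
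\[
\phi_q(t,y)\doteq\frac{(y-q)^2}{4C(T+1-t)},\qquad
O_q^\pm\doteq\{(t,y)\in\mathcal R:\ \pm Z>\phi_q-\eps\}.
\]
Notice that $\partial_t\phi_q=C(\partial_y\phi_q)^2$. We claim that $(T,q)$ can be joined to $\Gamma$ by a path in $O_q^\pm$.

Let $O$ be the component of $O^\pm_q$ containing $(T,q)$. It is relatively open in $\mathcal R$ and path connected, and $\pm Z-\phi_q=-\eps$ on $\overline O\setminus O$. For small $\delta>0$, the maximum of $\pm Z-\phi_q-\delta/(T-t)$ over $\overline O\cap\{t<T\}$ exceeds $-\eps$. So it is attained at a point of $O$. If $O$ did not meet $\Gamma$, this point would be interior to $\mathcal R$, and \eqref{visc} would give $\delta/(T-t)^2\le0$. This proves the claim.

\step{3} Fix $q\in(\alpha,\beta)$ and $n\ge1$. Choose $q_0<\dots<q_n$ in $(\alpha,\beta)$, all within $1/n$ of $q$. Take $\eps\in(0,1/n)$ so small that $\phi_{q_i}+\phi_{q_{i+1}}\ge2\eps$ on $\mathcal R$ for every $i$. Then consecutive sets in the list
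\[
O^+_{q_0},\quad O^-_{q_1},\quad O^+_{q_2},\quad\dots
\]
are disjoint. Inside the set with index $q_i$, join $(T,q_i)$ to a point $P_i\in\Gamma$. Two paths in a rectangle whose end points interlace on the boundary must meet. Therefore $P_i$ precedes $P_{i+1}$ on $\Gamma$ for every $i$. It follows that $|P_{i+1}-P_i|\le|\Gamma|/n$ for some $i$.

Let $n\to\infty$. Along a subsequence these two points converge to the same $P\in\Gamma$, and
\[
Z(P)\ge\phi_q(P),\qquad-Z(P)\ge\phi_q(P).
\]
Thus $\phi_q(P)=Z(P)=0$. The only zero of $\phi_q$ on $\Gamma$ is $(t_1,q)$, so $Z(t_1,q)=0$.
\end{proof}

\subsection{An unreachable state}

We return to a flux $f\in C^2(I)$. Let $K_n$ be an increasing sequence of compact intervals with union $I$, and let
$\omega_n(r)\doteq\max\{|f''(u)-f''(w)|:\ u,w\in K_n,\ |u-w|\le r\}$.

\begin{lemma}\label{lem:rough}
Given $d>0$, there is a continuous function $p:(0,d)\to(0,\infty)$, with $\int_0^dp=1$ and $p(0+)=p(d-)=\infty$, that has the following property. For every $n$, every $N>0$ and every open interval $E\subset(0,d)$, there are $z_1<z_2$ in $E$ such that
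\begin{equation}\label{rough}
\min\{p(z_1),p(z_2)\}-\frac1{z_2-z_1}\int_{z_1}^{z_2}p\ >\ N\,\omega_n(z_2-z_1).
\end{equation}
\end{lemma}

\begin{proof}
Let $p_0(z)\doteq1+(z(d-z))^{-1/2}$. Fix $n$ and an interval $E$ with rational end points. Consider the set of $g\in C^0([0,d])$ such that $p_0+g$ satisfies \eqref{rough}, with $N=n$, for some $z_1<z_2$ in $E$. This set is open. To see that it is dense, subtract from a given $g$ a tent function of height $\delta$ with base $[z_1,z_2]$. As the base shrinks to a point of $E$, the left side of \eqref{rough} tends to $\delta/2$ and the right side tends to $0$.

By Baire's theorem, some $g$ with $\|g\|_\infty<1$ belongs to all these sets. Since $\omega_n$ is nondecreasing in $n$, the function $p=(p_0+g)/\int(p_0+g)$ has the stated properties.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:no}]
\step{1} Choose $\lambda$ with $\Lambda(\ell)<\lambda<L/T$. As $d$ increases, $\mathcal K_d$ grows and $I_d$ shrinks. Hence by \eqref{Lambda} there are a single $d<\ell$ and kernels $\varphi_\pm\in\mathcal K_d$ such that
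\begin{equation}\label{kernels}
\pm f'_{\varphi_\pm}(k)\le\lambda\qquad\forall\,k\in I_d .
\end{equation}
Let $B\doteq\max\|\varphi_\pm\|_{L^1}$, and fix $\eps>0$ with
\begin{equation}\label{epschoice}
(2B+6)\,\eps<L-\lambda T .
\end{equation}
Take $p$ from Lemma~\ref{lem:rough} and set $P(z)\doteq\int_0^zp$. Let $v_1$ be the even, $2\eps$-periodic function such that $v_1(\eps P(z))=z$ for $z\in[0,d]$. Then $v_1\in C^1(\R)$, and
\[
v_1'(y_0\pm\eps P(z))=\pm\frac1{\eps p(z)}\qquad\text{for }y_0\in2\eps\mathbb Z,
\]
where the right side is $0$ at $z=0$ and $z=d$. Fix $k_1\in I_d$. The target is $\psi\doteq k_1+v_1$, which has oscillation $d$.

Let $u$ be any entropy solution with $u(T,\cdot)=\psi$. It takes values in some $K_n$, and we modify $f$ away from $K_n$ so that $f\in C_c^2(\R)$. Set $H(t)\doteq k_1-\int_t^Th$ and $v\doteq u-H$, so that $v(T,\cdot)=v_1$. Define
\[
D(t,z)\doteq\int_t^Tf'(z+H(s))\,ds,\qquad A\doteq\partial_zD,\qquad \xi(t)\doteq D(t,0).
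\]
The backward characteristics \eqref{X} issued from the period centered at $y_0\in2\eps\mathbb Z$ are
\begin{equation}\label{Xpm}
X^\pm(t,z)=y_0\pm\eps P(z)-D(t,z),\qquad z\in[0,d].
\end{equation}
Along them $\partial_yX=1\mp A(t,z)/(\eps p(z))$.

Let $\mathcal S$ be the set of $t\in[0,T]$ for which there is $y_0\in2\eps\mathbb Z$ such that all the curves \eqref{Xpm} stay in $(a,b)$ during $[t,T]$. It is a relatively open subinterval of $[0,T]$, and it contains $T$ because $L>4\eps$. We will show that $0\in\mathcal S$.

\step{2} Fix $t\in\mathcal S$ and a corresponding $y_0$. For $z=0$ and $z=d$ we have $\partial_yX\equiv1$. So Proposition~\ref{prop:back} gives
\begin{equation}\label{extremes}
v(s,X^+(s,0))\simeq0,\qquad v(s,X^+(s,d))\simeq d\qquad\forall\,s\in[t,T].
\end{equation}
In particular $[0,d]+H(s)\subseteq K_n$ for these $s$. Hence $H(s)\in I_d$, the modification of $f$ does not affect $D$ on $[t,T]\times[0,d]$, and
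\begin{equation}\label{Amod}
|A(s,z)-A(s,z')|\le T\omega_n(|z-z'|)\qquad\forall\,s\in[t,T],\ z,z'\in[0,d].
\end{equation}

\step{3} We claim that
\begin{equation}\label{Abound}
|A(s,z)|\le\eps p(z)\qquad\forall\,s\in[t,T],\ z\in(0,d).
\end{equation}
Suppose that $A(s_0,z_0)>\eps p(z_0)$. By continuity, $A(s_0,\cdot)>\eps p$ on an open interval $E\ni z_0$. Choose $z_1<z_2$ in $E$ satisfying \eqref{rough} with $N=T/\eps$. Denote by $\overline p$ and $\overline A(s)$ the mean values of $p$ and $A(s,\cdot)$ on $[z_1,z_2]$.

Since $\overline A(T)=0<\eps\overline p<\overline A(s_0)$, there is a largest time $s_1\in(s_0,T)$ with $\overline A(s_1)=\eps\overline p$. By \eqref{Xpm},
\[
X^+(s_1,z_1)=X^+(s_1,z_2)\doteq x_1 .
\]
On the other hand, for $s\in[s_1,T]$ and $i=1,2$, the inequalities \eqref{Amod} and \eqref{rough} give
\[
A(s,z_i)\le\overline A(s)+T\omega_n(z_2-z_1)\le\eps\overline p+T\omega_n(z_2-z_1)<\eps p(z_i).
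\]
So $\partial_yX>0$ along both characteristics during $[s_1,T]$. Proposition~\ref{prop:back} then yields both $v(s_1,x_1)\simeq z_1$ and $v(s_1,x_1)\simeq z_2$, a contradiction. The case $A(s_0,z_0)<-\eps p(z_0)$ is excluded in the same way, using $-A$ and $X^-$.

\step{4} Integrating \eqref{Abound} in $z$ we find
\begin{equation}\label{rigid}
|D(s,z)-\xi(s)|\le\eps\qquad\forall\,s\in[t,T],\ z\in[0,d].
\end{equation}
Together with \eqref{kernels}, this gives, for $t\le s\le s'\le T$,
\begin{equation}\label{speed}
\pm\big(\xi(s)-\xi(s')\big)\le\pm\int_s^{s'}f'_{\varphi_\pm}(H(r))\,dr+2B\eps\le\lambda T+2B\eps .
\end{equation}
The estimates \eqref{rigid} and \eqref{speed} do not involve $y_0$. By continuity, the resulting bounds on $D$ and $\xi$ hold on $[t_*,T]$, where $t_*\doteq\inf\mathcal S$. By \eqref{epschoice}, the interval
\[
\Big(a+\max_{[t_*,T]}\xi+2\eps,\ \ b+\min_{[t_*,T]}\xi-2\eps\Big)
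\]
has length greater than $2\eps$, so it contains a point $y_0\in2\eps\mathbb Z$. By \eqref{rigid}, the curves \eqref{Xpm} for this $y_0$ stay in $(a,b)$ during $[t_*,T]$. Thus $t_*\in\mathcal S$. Since $\mathcal S$ is relatively open, $t_*=0$. Now \eqref{extremes} at $s=0$ shows that $\osc u(0,\cdot)\ge d$, so the initial datum is not constant.
\end{proof}

\section{Some applications}\label{sec:appl}

\subsection{Evaluation of the minimal time}

\begin{proof}[\bf Proof of Theorem~\ref{th:explicit}]
We omit the argument $\ell=\infty$. Replacing $f(u)$ by $-f(u)$ or by $f(-u)$ exchanges $\Lambda^+$ and $\Lambda^-$.

We will use the following observation twice. Let $g$ be positive and nondecreasing near $+\infty$, and let $\varphi\in\mathcal K_d$. For large $k$ we have $\int g(k+z)\varphi(z)\,dz\ge g(k)-\|\varphi\|_{L^1}(g(k+d)-g(k))$. Therefore
\begin{equation}\label{growth}
\int g(k+z)\varphi(z)\,dz\le\frac{g(k)}2\quad\Longrightarrow\quad g(k+d)\ge\Big(1+\frac1{2\|\varphi\|_{L^1}}\Big)g(k).
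\end{equation}

\step{1} For (i) we may assume $f(u)\to+\infty$. If $\Lambda^+<\infty$, then some $f'_\varphi$ is bounded above. Integrating in $k$, we get $\int f(k+z)\varphi(z)\,dz\le Ck\le f(k)/2$ for large $k$. By \eqref{growth} and monotonicity, $\liminf u^{-1}\log f(u)>0$. This contradicts \eqref{subexp}.

\step{2} For (ii), let $c>\kappa$. Let $\varphi$ be the convolution of $r^{-1}\mathbf 1_{[0,r]}$ with a nonnegative $\rho\in\mathcal K_1$. Then $|f'_\varphi|\le c+C/r$, with $C$ independent of $r$. Hence $\Lambda\le\kappa$.

Conversely, let $\lambda>\Lambda$ and take $\varphi_\pm$ as in \eqref{kernels}. The primitives $\int f(k+z)\varphi_\pm(z)\,dz$ of $f'_{\varphi_\pm}$ differ from $f(k)$ by bounded functions, because $\kappa<\infty$. Therefore $\pm(f(u)-f(w))\le\lambda(u-w)+C$ for all $u>w$. This gives $\kappa\le\lambda$.

\step{3} We turn to (iii). If $f'(+\infty)$ is finite, every $f'_\varphi$ tends to this value at $+\infty$, so $\Lambda\ge|f'(+\infty)|$. If $f'(+\infty)=\infty$ and $\Lambda^+<\infty$, then \eqref{growth} with $g=f'$ shows that $f'$ doubles at $+\infty$. In all cases $\Lambda\ge s_+$. By symmetry, $\Lambda\ge s_-$.

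Again by symmetry, it remains to prove $\Lambda^+\le\max\{s_+,s_-\}$. If $f'$ does not double at $+\infty$, a nonnegative kernel gives $\Lambda^+\le\sup f'\le s_+$. If it does, fix $\lambda>s_-$ (there is nothing to prove when $s_-=\infty$). Then $f'\le\lambda$ near $-\infty$. For $r$ large enough we have
\[
2f'(u)-f'(u+r)\le\lambda\qquad\forall\,u\in\R .
\]
This holds near $-\infty$ by monotonicity, near $+\infty$ by doubling and monotonicity, and on the remaining compact set because $f'(+\infty)=\infty$. The kernel $\varphi=2\rho-\rho(\cdot-r)$, with $\rho\in\mathcal K_1$ nonnegative, now gives $\Lambda^+\le\lambda$.
\end{proof}

\subsection{Traffic flow, sedimentation and oscillating fluxes}\label{sec:ex}

The traffic flux $u(2-u)$ on $I=(0,2)$ and the sedimentation flux $-u(1-u)^2$ on $I=(0,1)$, both considered in \cite{AN}, are polynomials on a bounded interval. Let $f$ be any such polynomial, of degree $j+1\ge2$. For $\rho\in\mathcal K_d$ and $N\in\R$, the kernel $\varphi=\rho+N\rho^{(j)}$ gives $f'_\varphi=f'_\rho+(-1)^jNf^{(j+1)}$. The first term is bounded and the second is an arbitrary constant. Hence $\Tm(\ell)=\infty$ for every $\ell$. So the slope restrictions in these models cannot simply be dropped, even for long times, small oscillations and entropy solutions.

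For the traffic flux, apply Theorem~\ref{th:semi} with Dirac masses that shift the ranges close to $0$. If $\osc\ou\le d_1<1$ and $\osc\psi\le d_2<1$, we obtain controllability when
\[
\ou'<\frac{1-d_1}L,\qquad\psi'>-\frac{1-d_2}L,\qquad T>\frac L{2(1-d_1)}+\frac L{2(1-d_2)} .
\]
For ranges inside $(0,\frac34]$ and $[\frac34,\frac54]$ this requires $T>3L$ and $\psi'>-1/(2L)$. The conditions in \cite[Section 4.1]{AN} are $T>6L$ and $\psi'>-1/(8L)$, with the same bound on $\ou'$.

Finally, suppose that $Q(\frac d{du})f'\equiv c$ for a real polynomial $Q$ with $Q(0)=1$. The kernel $\varphi=Q(-\frac d{dz})\rho$ gives $f'_\varphi\equiv c$, so $\Lambda(\ell)\le|c|$ for every $\ell$. On $I=\R$, the fluxes $e^u$, $\cosh u$ and $u\sin u$ therefore have $\Tm(\ell)=\infty$ for every $\ell$. By Theorem~\ref{th:null}, their entropy solutions are nevertheless globally null controllable in arbitrarily small time.

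\section{Appendix}

The correspondence between entropy solutions and viscosity solutions in one space dimension is well known, see for example \cite{KR}. We need one implication, in local form and for a time-dependent flux, and we include a proof.

\begin{lemma}\label{lem:visc}
Let $f,H,v,U$ be as in \eqref{potential}, and let $\phi$ be $C^1$. If $U-\phi$ has a local minimum at $(t_0,x_0)\in(0,T)\times(a,b)$, then $\partial_t\phi+f(\partial_x\phi+H)\ge0$ at that point. At a local maximum the opposite inequality holds.
\end{lemma}

\begin{proof}
We treat a minimum, the other case being symmetric. Let $k\doteq\partial_x\phi(t_0,x_0)$, $c\doteq1+\|f'\|_\infty$, and
\[
V(t,x)\doteq U(t,x)-kx+\int_0^tf(k+H(s))\,ds .
\]
Then $|V_t|\le c|V_x|$ a.e., and \eqref{ventropy} reads $\partial_t|V_x|-\partial_x(\sgn(V_x)V_t)\le0$.

For small $\delta>0$ consider the triangle $\Delta\doteq\{t_0-\delta\le t\le t_0,\ |x-x_0|\le c(t_0-t)\}$. Let $m$ be the minimum of $V$ on its base, and let $\theta(V)\doteq((m-V)^+)^2$. Test the last inequality with the product of the Lipschitz function $\theta(V)$ and a nonnegative test function. The terms containing $\theta'(V)$ cancel, and we obtain
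\[
\partial_t\big(\theta(V)|V_x|\big)-\partial_x\big(\theta(V)\sgn(V_x)V_t\big)\le0 .
\]
The density $\theta(V)|V_x|$ is continuous in time with values in $L^1$ and vanishes on the base of $\Delta$. The flux is bounded in modulus by $c$ times the density. Hence the density vanishes a.e.\ in $\Delta$, and so does $\theta(V)V_t$. Thus $((m-V)^+)^3$ is constant on $\Delta$, and therefore zero. In particular $m\le V(t_0,x_0)$.

On the other hand, since $U-\phi$ has a local minimum at $(t_0,x_0)$,
\[
m-V(t_0,x_0)\ge-\delta\big[\partial_t\phi(t_0,x_0)+f(k+H(t_0))\big]+o(\delta).
\]
Dividing by $\delta$ and letting $\delta\to0$ gives the conclusion.
\end{proof}

\end{document}
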